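# The maximal $a_1W^\pm\,ZW^\mp$ rate of charged Higgs pairs in the triplet-singlet extended MSSM

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the lightest charged Higgs boson of the MSSM extended by a $Y=0$ triplet and a singlet. A pair of these bosons in which one decays to $ZW^\pm$ and the other to $a_1W^\mp$ has been proposed as a signal of both new multiplets. A later parameter scan found the two decays to be almost mutually exclusive. We treat the tree-level charged sector analytically and show that this exclusion is not a property of the model. In the $R$-axion scenario with a heavy second doublet we prove an upper bound on the fraction of pairs giving the mixed final state, and we show that the bound is optimal. It equals 43% at a mass of 180 GeV. An explicit point reaches 42%, ten times the best published benchmark. If the triplet trilinear soft term is allowed, the optimum rises to the absolute limit of 50%. The ratio of the two widths also measures the singlet vev.

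## 1. Introduction

The scalar found at 125 GeV [1] takes part in electroweak symmetry breaking, but it need not be the only one that does. Supersymmetry, which protects its mass from large quantum corrections, already requires a second doublet. A singlet, as in the NMSSM [2], or a $Y=0$ triplet, as in the TESSM [3], enlarges the Higgs sector further. Each leaves a mark on charged Higgs decays. The singlet allows a light pseudoscalar $a_1$, and hence $h^\pm\to a_1W^\pm$ [4]. The triplet allows $h^\pm\to ZW^\pm$ at tree level [5].

The model with both fields (TNMSSM) was studied in [6, 7]. In [7, 8] it was proposed to establish both through $pp\to h_1^+h_1^-\to a_1W^\pm ZW^\mp$. The fraction of pairs that give this final state is

$$\mathcal F=2\,\mathrm{Br}(h_1^\pm\to a_1W^\pm)\,\mathrm{Br}(h_1^\pm\to ZW^\pm)\le\tfrac12 . \tag{1}$$

The most detailed study known to us is the scan and simulation of [9]. It concluded that the two decays almost exclude each other, so that observing both would be very difficult. The largest value of $\mathcal F$ among its benchmark points is 4.1%, at a charged Higgs mass of 179.7 GeV.

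In this article we find the largest possible $\mathcal F$ as a function of $m\equiv m_{h_1^\pm}$. We consider the light range $m_W+m_Z<m<m_W+m_{h_{125}}$, about 172 to 205 GeV. In the $R$-axion scenario of [7, 8], under the two conditions in Eq. (19), the answer is

$$\sup\mathcal F=\mathcal F_*(m)\equiv\frac{1}{2\,[1+r_t(m)]}. \tag{2}$$

Here $r_t$ is the kinematic function in Eq. (17). As in [9], branching fractions are built from tree-level two-body widths. We neglect all Standard Model fermion masses except $m_t$ unless stated otherwise.

Section 2 describes the model. In section 3 we derive the charged Higgs couplings, prove Eq. (2) and give an explicit point. Section 4 compares with the NMSSM and the TESSM, and we conclude in section 5.

## 2. The model

The Higgs superpotential and the trilinear soft terms are [6]

$$
\begin{aligned}
W&=\lambda_T\hat H_d\cdot\hat T\hat H_u+\lambda_S\hat S\,\hat H_d\cdot\hat H_u+\tfrac{\kappa}{3}\hat S^3+\lambda_{TS}\hat S\,\mathrm{Tr}\,\hat T^2,\\
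V_A&=A_TH_d\cdot TH_u+A_SS\,H_d\cdot H_u+A_\kappa S^3+A_{TS}S\,\mathrm{Tr}\,T^2+\text{h.c.},
\end{aligned}\tag{3}
$$

with real coefficients. The neutral vevs are $v_{u,d,S,T}/\sqrt2$, all positive, and the soft masses are fixed by the minimisation conditions. We take $\tan\beta=v_u/v_d>1$ and define

$$v^2=v_u^2+v_d^2,\quad v_0^2=v^2+4v_T^2,\quad s=\sin2\beta,\quad c=-\cos2\beta,\quad t=\tan\gamma=\frac{2v_T}{v}. \tag{4}$$

Then $m_W=g_Lv_0/2$ and $0<s,c<1$. We represent the top-stop correction to the 125 GeV mass by the usual term $\frac12\lambda_t|H_u|^4$. It affects only the CP-even mass matrix.

We write $T=\frac12(\mathbf x+i\mathbf y)\cdot\boldsymbol\sigma$ with real vectors $\mathbf x,\mathbf y$ and $\langle x^3\rangle=v_T$. We also set $\Phi_2=H_u$ and $\Phi_1=(-H_d^{-*},H_d^{0*})^T$, so that $H_d\cdot TH_u=\Phi_1^\dagger T\Phi_2$. Using $[T,T^\dagger]=\boldsymbol\sigma\cdot(\mathbf x\times\mathbf y)$, the $F$, $D$ and soft terms with $S$ at its vev give

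$$
\begin{aligned}
V={}&U(|\Phi_1|^2,|\Phi_2|^2,\mathbf x^2+\mathbf y^2)+|F_S|^2-\tfrac12(g_L^2+\lambda_T^2)|\Phi_1^\dagger\Phi_2|^2\\
&+\sqrt2\,v_S\left[A_S\,\mathrm{Re}\,\Phi_1^\dagger\Phi_2+\tfrac12A_{TS}(\mathbf x^2-\mathbf y^2)\right]\\
&+p\,\mathbf x\cdot(\Phi_1^\dagger\boldsymbol\sigma\Phi_1+\Phi_2^\dagger\boldsymbol\sigma\Phi_2)+q_+\,\mathbf x\cdot\mathrm{Re}\,\mathbf B+q_-\,\mathbf y\cdot\mathrm{Im}\,\mathbf B\\
&+\tfrac12(g_L^2-\lambda_T^2)\,\mathbf N\cdot(\mathbf x\times\mathbf y)+\tfrac12g_L^2(\mathbf x\times\mathbf y)^2 .
\end{aligned}\tag{5}
$$

The form of $U$ is not needed for the charged states. The other symbols are $\mathbf B=\Phi_1^\dagger\boldsymbol\sigma\Phi_2$, $\mathbf N=\Phi_2^\dagger\boldsymbol\sigma\Phi_2-\Phi_1^\dagger\boldsymbol\sigma\Phi_1$ and

$$
\begin{gathered}
F_S=\lambda_S\Phi_1^\dagger\Phi_2+\kappa S^2+\lambda_{TS}\mathrm{Tr}\,T^2,\qquad F\equiv\langle F_S\rangle=\tfrac14\lambda_Sv^2s+\tfrac12\kappa v_S^2+\tfrac12\lambda_{TS}v_T^2,\\
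p=\lambda_T\lambda_Sv_S/\sqrt2,\qquad q_\pm=\sqrt2\,\lambda_T\lambda_{TS}v_S\pm A_T .
\end{gathered}\tag{6}
$$

When all $A_i$ vanish, the Higgs potential is invariant under a common phase rotation of $H_u,H_d,S,T$. The Goldstone boson of this symmetry is the $R$-axion $a_1$ [10]. By the *$R$-axion scenario* we mean $A_S=A_T=A_{TS}=0$, with $A_\kappa$ left free to give $a_1$ its mass.

## 3. Charged Higgs bosons in the TNMSSM

The mass matrices are known in the gauge basis [7]. Their structure is clearer in a basis adapted to the vacuum. Define

$$\Phi=\cos\beta\,\Phi_1+\sin\beta\,\Phi_2,\qquad H=-\sin\beta\,\Phi_1+\cos\beta\,\Phi_2 .$$

Their charged components are $\phi^+$ and $H^+$, and $A=\sqrt2\,\mathrm{Im}\,H^0$. For the triplet we use

$$x^+=(T_2^++T_1^{-*})/\sqrt2,\qquad \eta^+=iy^+=(T_2^+-T_1^{-*})/\sqrt2,$$

where $T_2^+=T_{12}$ and $T_1^-=T_{21}$. The Goldstone boson is $\cos\gamma\,\phi^+-\sin\gamma\,x^+$. The physical fields are $\xi^+=\sin\gamma\,\phi^++\cos\gamma\,x^+$, $H^+$ and $\eta^+$. The analogues of $\xi^+$ and $\eta^+$ appear as unmixed states in the non-supersymmetric model of [11].

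In the gauge $\phi^+=0$ we have $\xi^+=\cos\gamma\,x^+$. The terms needed to expand Eq. (5) are

$$
\begin{gathered}
\langle N^3\rangle=-\tfrac12cv^2,\quad N^+=svH^+,\quad(\mathbf x\times\mathbf y)^3=2\,\mathrm{Re}(x^-\eta^+),\quad(\mathbf x\times\mathbf y)^+=-v_T\eta^+,\\
\mathbf x\cdot\mathrm{Re}\,\mathbf B\supset-cv\,\mathrm{Re}(x^-H^+),\qquad\mathbf y\cdot\mathrm{Im}\,\mathbf B\supset v\,\mathrm{Re}(\eta^-H^+)-\tfrac12v\,y^3A .
\end{gathered}
$$

It is convenient to introduce four parameters of dimension mass squared,

$$
\begin{gathered}
d=\tfrac14(g_L^2-\lambda_T^2)v^2,\qquad w_\pm=\frac{q_\pm v^2s}{4v_T},\\
\Delta=-4\lambda_{TS}F-2\sqrt2A_{TS}v_S,\qquad K_0=-\frac{2\lambda_SF+\sqrt2A_Sv_S}{s},
\end{gathered}\tag{7}
$$

and the abbreviation $b=w_--ds^2$. The Hessian in $(x^+,H^+,\eta^+)$ is then

$$\mathcal N=\begin{pmatrix}X&-tcw_+/s&-cd\\-tcw_+/s&K&tb/s\\-cd&tb/s&E\end{pmatrix},\tag{8}$$

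with

$$
\begin{gathered}
X=\frac{pv^2}{2v_T}+w_+,\qquad E=X+\Delta+g_L^2v_T^2,\\
K=K_0+\tfrac14(g_L^2+\lambda_T^2)v^2+t^2\left(X-w_++\frac{c^2}{s^2}w_+\right).
\end{gathered}\tag{9}
$$

The expression for $X$ is the minimisation condition for $x^3$. The difference $E-X$ comes from the terms in $\mathbf x^2-\mathbf y^2$ and $(\mathbf x\times\mathbf y)^2$.

The CP-odd block $M_0$ in $(A,y^3)$ has the entries

$$
\begin{gathered}
M_{AA}=K_0+\tfrac12\lambda_S^2v^2+\frac{q_+v_T}{s},\qquad M_{Ay}=-\tfrac12q_-v+\lambda_S\lambda_{TS}vv_T,\\
M_{yy}=X+\Delta+2\lambda_{TS}^2v_T^2 .
\end{gathered}\tag{10}
$$

Here $M_{AA}$ follows by differentiating twice with respect to the relative phase of the doublets. Only $|\Phi_1^\dagger\Phi_2|^2$ and $x^3H^\dagger\sigma^3H$ distinguish $|H^+|^2$ from $A^2/2$. Hence

$$K=M_{AA}+\tfrac14(g_L^2+\lambda_T^2-2\lambda_S^2)v^2+v_T(2p-q_+s),$$

which is the value in Eq. (9).

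The mass $m^2$ is the lowest root of $\det[\mathcal N-m^2\,\mathrm{diag}(\cos^2\gamma,1,1)]=0$. If $h_1^\pm$ has a $\xi$ component, we can write its unit eigenvector as

$$(\epsilon_\xi,\epsilon_H,\epsilon_\eta)\propto(\cos\gamma,\;tk/s,\;\zeta).$$

The second row of the eigenvalue equation reads

$$(K-m^2)\,k=cw_+-b\,\zeta. \tag{11}$$

For $K>m^2$, put $\nu=t^2/[s^2(K-m^2)]$ and $d'=d-\nu w_+b$. Eliminating $k$ from the other two rows gives

$$
\begin{aligned}
X'&=cd'\zeta,&\qquad X'&\equiv X-m^2\cos^2\gamma-\nu c^2w_+^2,\\
E'\zeta&=cd',&\qquad E'&\equiv E-m^2-\nu b^2 .
\end{aligned}\tag{12}
$$

Both $X'$ and $E'$ are non-negative, since they are the diagonal entries of a Schur complement of a positive semidefinite matrix. Their difference is

$$\Delta'\equiv E'-X'=\Delta-(m^2-m_W^2)\sin^2\gamma-\nu\,(b^2-c^2w_+^2). \tag{13}$$

These relations involve no expansion in $v_T$.

### 3.1 $h_1^\pm\to ZW^\pm$, $a_1W^\pm$ and $tb$

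Let $a_1=u_AA+u_yy^3+u_S\sqrt2\,\mathrm{Im}\,S$. The common phase rotation points along $(n_0,v_S)$, with $n_0=(vs,v_T)$. Only $V_A$ breaks this symmetry. The full CP-odd matrix therefore maps $(n_0,v_S)$ to a vector whose $(A,y^3)$ components are linear in the $A_i$:

$$j=\left(\tfrac32A_Tvv_T-\tfrac{3}{\sqrt2}A_Svv_S,\;\;\tfrac34A_Tv^2s-3\sqrt2A_{TS}v_Sv_T\right).$$

This determines the entries that mix $(A,y^3)$ with the singlet. The first two rows of the eigenvalue equation for $a_1$ then give

$$\begin{pmatrix}u_A\\u_y\end{pmatrix}=\frac{u_S}{v_S}\,(M_0-m_{a_1}^2)^{-1}(M_0n_0-j). \tag{14}$$

The kinetic and Yukawa terms give, up to overall phases,

$$
\begin{aligned}
\mathcal L\supset{}&-g_Lm_ZC_Z\,h_1^+W^-_\mu Z^\mu+\tfrac12g_LC_a\,W^-_\mu\,(a_1\partial^\mu h_1^+-h_1^+\partial^\mu a_1)\\
&+\frac{\sqrt2}{v}\,h_1^+\,\bar t\,(m_tC_tP_L-m_bC_bP_R)\,b+\text{h.c.},
\end{aligned}
$$

where in this line $t$ and $b$ denote the quarks, and

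$$
\begin{aligned}
C_Z&=\sin\gamma\;\epsilon_\xi,&\qquad C_a&=u_A\epsilon_H-2u_y\epsilon_\eta,\\
C_t&=C_Z+\cot\beta\;\epsilon_H,&\qquad C_b&=C_Z-\tan\beta\;\epsilon_H .
\end{aligned}\tag{15}
$$

The weights in $C_a$ arise because the $SU(2)$ rotation that takes $A$ into $\frac12H^+$ takes $y^3$ into $-\eta^+$.

Define $x_i=m_i^2/m^2$, $\lambda_{ij}=(1-x_i-x_j)^2-4x_ix_j$ and $\Gamma_0=m^3/(16\pi v_0^2)$. The widths are

$$\Gamma_{ZW}=\Gamma_0\Phi_ZC_Z^2,\qquad\Gamma_{a_1W}=\Gamma_0\Phi_aC_a^2,\qquad\Gamma_{tb}=\Gamma_0\Phi_Z\,r_t\,\frac{C_t^2}{\cos^2\gamma}, \tag{16}$$

with

$$\Phi_Z=\lambda_{WZ}^{1/2}(\lambda_{WZ}+12x_Wx_Z),\qquad\Phi_a=\lambda_{Wa_1}^{3/2},\qquad r_t=\frac{6x_t(1-x_t)^2}{\Phi_Z}\,\theta(m-m_t). \tag{17}$$

The function $r_t$ is the $tb$ to $ZW$ ratio familiar from the real triplet model [12].

Eq. (15) shows why the two bosonic decays tend to avoid each other. The $ZW$ mode needs $\xi$, whereas the $a_1W$ mode needs $H$ or $\eta$. At $\tan\beta=1$ we have $c=0$ and $\xi$ does not mix, so a non-degenerate state can have only one of the two modes. For $\tan\beta>1$ the $D$-term mixes $\xi$ and $\eta$ through the entry $-cd\simeq m_W^2\cos2\beta$. This entry is not suppressed by $v_T$ or by $\lambda_T$.

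For a massless $R$-axion, Eqs. (14)–(16) give the exact ratio

$$R\equiv\frac{\Gamma_{a_1W}}{\Gamma_{ZW}}=\frac{\Phi_a}{\Phi_Z}\,\frac{v^2\,(\zeta-k)^2}{f^2\cos^4\gamma},\qquad f^2=v_S^2+v^2s^2+v_T^2 . \tag{18}$$

### 3.2 Vector boson fusion

The $WZ$ fusion cross-section is proportional to $C_Z^2$. The sum of $C_Z^2$ over the three charged states is $\sin^2\gamma$, a case of the known unitarity sum rules [13]. For the lightest state, the form of the eigenvector gives

$$C_Z^2\le\frac{\sin^2\gamma}{1+\zeta^2}.$$

The $T_2^+$ and $T_1^{-*}$ components of $h_1^+$ are proportional to $\cos^2\gamma\pm\zeta$. The equal signs that were associated with an enhanced $ZW$ coupling in [7, 8] thus mean $|\zeta|<\cos^2\gamma$.

By Eq. (18), when $k$ is small, $R\sim1$ requires $|\zeta|\sim f/v$. For $f\gg v$, a state with comparable decay modes therefore has a fusion rate suppressed by about $v^2/f^2$. It should be sought in pair production.

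### 3.3 Charged Higgs pair production

Both $x^+$ and $\eta^+$ have $T_3=1$, so the Drell–Yan cross-section of a triplet-like state does not depend on $\zeta$. At fixed mass, the mixed signal is controlled by $\mathcal F$.

We impose two conditions:

$$K_0\ge\max(X,\,2m^2),\qquad2t^2m^2\le d\,s^2 . \tag{19}$$

The first says that the second doublet, of squared mass about $K_0$, is heavier than $\sqrt2\,m$ and than the CP-even triplet, of squared mass about $X$. This is the typical ordering found in [7]. The second says that $v_T$ is small. It holds, for example, for $v_T\le3$ GeV, $|\lambda_T|\le0.3$, $\tan\beta\le15$ and $m\le205$ GeV.

Now fix $\tan\beta>1$, $m_W+m_Z<m<m_W+m_{h_{125}}$ and $0<m_{a_1}<m-m_W$. We prove three statements.

1. In the $R$-axion scenario, every local minimum satisfying Eq. (19) has $|C_t|\ge|C_Z|$, and hence $\mathcal F\le\mathcal F_*(m)$.
2. There are such minima, with a 125 GeV doublet-like Higgs boson and arbitrarily heavy charginos, for which $\mathcal F$ is arbitrarily close to $\mathcal F_*(m)$.
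3. If $A_T\neq0$ is allowed, there are local minima with $\mathcal F$ arbitrarily close to $1/2$.

**The upper bound.** We may assume $\epsilon_\xi\ne0$, since otherwise $C_Z=0$. In the $R$-axion scenario $w_+=w_-\equiv w$. Eqs. (6), (7) and (9) then imply

$$2K_0\,w=(X-w)\,\Delta,\qquad\text{that is,}\qquad w=\frac{X\Delta}{2K_0+\Delta}. \tag{20}$$

This relation is where the $R$ symmetry enters. We first note four consequences of Eq. (19).

- We have $0<d\le m_W^2<m^2/4$, and so $t^2<s^2/8$.
- Since $E\ge m^2>g_L^2v_T^2$, we have $\Delta>-X$. Hence $2K_0+\Delta>X>0$.
- By Eq. (20), $w$ has the sign of $\Delta$ and $|w|<X$. If $\Delta<0$, then also $|w|<|\Delta|$.
- By Eq. (9), $K\ge K_0-t^2|w|/s^2\ge\frac78K_0$. Hence $K-m^2\ge\frac38K_0>0$.

From Eq. (15),

$$\frac{C_t}{C_Z}=1+\frac{k}{2\sin^2\beta\,\cos^2\gamma}. \tag{21}$$

It is therefore enough to show that $k\ge0$ or $k\le-4$.

*Case $w\le0$.* Here $b<0$ and $|b|>|w|$, so Eq. (13) gives $\Delta'<\Delta\le0$. Then $X'=E'-\Delta'>|\Delta|$. Eq. (12) gives $d'\zeta>0$ and $\zeta^2=X'/E'>1$.

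If $\zeta>1$, Eq. (11) gives $(K-m^2)k=|b|\zeta-c|w|>0$.

If $\zeta<-1$, then $d'<0$. This forces $w\ne0$ and $|d'|<\nu|w||b|$. Thus $|\zeta|=X'/(c|d'|)>|\Delta|/(\nu|w||b|)$, and

$$-k\ge\frac{|b||\zeta|}{K-m^2}>\frac{s^2|\Delta|}{t^2|w|}>8 .$$

*Case $w>0$.* Suppose that $k<0$, so that $b\zeta>cw>0$ by Eq. (11). If $b\le0$, then $d'>0$, and $X'\ge0$ gives $\zeta\ge0$, which is incompatible with $b\zeta>0$. Hence $0<b<w$. It follows that $\zeta>c$, $0\le d'<d$ and $w>ds^2$. Eq. (12) now gives

$$\Delta'=cd'\,(\zeta^{-1}-\zeta)\le d\,s^2<w .$$

On the other hand, the three terms of Eq. (13) obey

$$\Delta=\frac{2K_0w}{X-w}>2w,\qquad(m^2-m_W^2)\sin^2\gamma<\frac w2,\qquad\nu(b^2-c^2w^2)<\frac{t^2w^2}{K-m^2}<\frac w3 .$$

These imply $\Delta'>w$, a contradiction. Hence $k\ge0$.

This proves $|C_t|\ge|C_Z|$. The triplet-like state is thus never fermiophobic relative to its $ZW$ coupling, and $\Gamma_{tb}\ge r_t\Gamma_{ZW}$. Further channels can only lower $\mathcal F$, so

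$$\mathcal F\le\frac{2R}{(R+1+r_t)^2}\le\frac1{2(1+r_t)} . \tag{22}$$

The last step is an equality at $R=1+r_t$. This proves the first statement.

**The bound is optimal.** Take $\kappa\lambda_{TS}>0$ and $\lambda_S=-s\kappa$. The latter is the NMSSM alignment condition [14]. Fix $\kappa$ and any triplet fermion mass $m_{\tilde T}=\sqrt2|\lambda_{TS}|v_S>m$, and take the gauginos and sfermions heavy. We first let $v_T\to0$ at fixed $X$, and then take $v_S$ large.

In the first limit,

$$\lambda_T=\frac{2\sqrt2\,v_TX}{v_Sv^2(\lambda_S+s\lambda_{TS})}\to0,$$

and all doublet-triplet and singlet-triplet mixings vanish. The ratios of the couplings in Eq. (15) stay finite. Eq. (12) becomes

$$X=m^2+cm_W^2\zeta,\qquad E=m^2+\frac{cm_W^2}{\zeta},\qquad\Delta=cm_W^2\,(\zeta^{-1}-\zeta). \tag{23}$$

The last equation fixes $\zeta>0$. The first fixes the value of $X$ that gives the required mass $m$.

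At large $v_S$, Eqs. (7), (11), (20) and (23) give

$$
\begin{gathered}
K_0\simeq\kappa^2v_S^2,\qquad X\simeq-\Delta\simeq\sqrt2|\kappa|m_{\tilde T}v_S,\qquad\zeta\simeq\frac{|\Delta|}{cm_W^2},\\
E\to m^2,\qquad w\to-m_{\tilde T}^2,\qquad k=O(1/v_S).
\end{gathered}
$$

Thus Eq. (19) holds and $C_t/C_Z\to1$. Eq. (14) gives $u_A\simeq vs/v_S$ and $u_y\simeq v_T/[v_S(1-x_{a_1})]$, so that

$$\left|\frac{C_a}{C_Z}\right|\to\frac{\sqrt2\,|\kappa|\,m_{\tilde T}\,v}{c\,m_W^2\,(1-x_{a_1})}. \tag{24}$$

We therefore obtain $R\to1+r_t$ by choosing

$$|\kappa|\,m_{\tilde T}=\frac{c\,m_W^2}{\sqrt2\,v}\,(1-x_{a_1})\sqrt{\frac{(1+r_t)\,\Phi_Z}{\Phi_a}} . \tag{25}$$

It remains to check that this is a minimum with the required spectrum. At $v_T=0$ the neutral triplet states have squared masses $X$ and $E$, both above $m^2$. The other neutral states form the NMSSM blocks [2]. In terms of the real neutral parts $(h,H,S)$ of $\Phi$, $H$ and $S$, the CP-even entries are

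$$
\begin{gathered}
M_{hh}=m_Z^2c^2+\tfrac12\lambda_S^2v^2s^2+\lambda_tv^2\sin^4\beta,\qquad M_{hH}=O(v^2),\qquad M_{HH}=K_0+O(v^2),\\
M_{hS}=\lambda_S(\lambda_S+s\kappa)vv_S=0,\qquad M_{HS}=-c\lambda_S\kappa vv_S,\qquad M_{SS}=2\kappa^2v_S^2+\tfrac3{\sqrt2}A_\kappa v_S .
\end{gathered}
$$

The CP-odd block has one eigenvalue close to $K_0$. The other is $m_{a_1}^2\simeq-9A_\kappa v_S/\sqrt2$, which fixes $A_\kappa$. For large $v_S$, the CP-even block has two eigenvalues of order $v_S^2$ and one that tends to $M_{hh}$. We set the latter to $(125\text{ GeV})^2$ through $\lambda_t$.

All physical squared masses are strictly positive, so they remain positive for small non-zero $v_T$. The three prescribed masses are simple eigenvalues and can be held fixed by small shifts of $X$, $A_\kappa$ and $\lambda_t$. Decays to $h_iW$, $a_2W$ and superpartners are closed. Hence $\mathcal F\to\mathcal F_*$, which proves the second statement.

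For $m_W=80.37$, $m_Z=91.19$ and $m_t=172.6$ GeV the optimum is as follows.

| $m$ (GeV) | 175 | 180 | 190 | 200 |
|---|---|---|---|---|
| $r_t$ | 0.030 | 0.168 | 0.519 | 0.851 |
| $\mathcal F_*$ | 0.485 | 0.428 | 0.329 | 0.270 |

**Non-zero $A_T$.** Put $\alpha=A_Tv^2s/(4v_T)$. Then $w_\pm=w_0\pm\alpha$, and Eq. (20) is replaced by $w_0=(X-\alpha)\Delta/(2K_0+\Delta)$.

We repeat the construction, holding $\alpha$ fixed as $v_T\to0$. This time we let $M=|\kappa|v_S\to\infty$ with $v_S/M^2$ fixed. Eq. (23) is unchanged, $K_0\simeq M^2$, and $X$ and $\zeta$ grow like $M$. Eq. (11) becomes

$$(K-m^2)\,k=(c+\zeta)\,\alpha+(c-\zeta)\,w_0+m_W^2s^2\zeta .$$

This is linear in $\alpha$. We can therefore set $k=-2\sin^2\beta$, that is $C_t=0$, by taking $\alpha\simeq-2M^2\sin^2\beta/\zeta$.

In Eq. (14) we now have $j_y=3\alpha v_T$, so $u_y\simeq(v_T/v_S)(m^2-3\alpha)/(m^2-m_{a_1}^2)$. This gives

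$$\left|\frac{C_a}{C_Z}\right|\to\frac{6\,v\sin^2\beta}{m^2-m_{a_1}^2}\,\frac{M^2}{v_S}.$$

We choose $v_S/M^2$ so that $R\to1$. The stability argument is the same as before, and $\mathcal F\to1/2$. This proves the third statement.

At these points $C_b=C_Z/\cos^2\beta$, so neglecting $m_\tau$ is accurate only at low $\tan\beta$. For $\tan\beta=2$ and $m=180$ GeV, the $\tau\nu$ width is 2% of the $ZW$ width.

### 3.4 Triplet charged Higgs phenomenology

The limits used in the proof are not needed to come close to the optimum. Consider the $R$-axion point

$$\tan\beta=7,\quad v_T=3\text{ GeV},\quad v_S=5\text{ TeV},\quad\lambda_S=0.12,\quad\kappa=-0.07,\quad\lambda_{TS}=-0.027,$$

with $v_0=246.2$ GeV. Requiring $m=180$ GeV and $m_{a_1}=30$ GeV fixes $\lambda_T\simeq0.0317$ and $A_\kappa\simeq-0.028$ GeV. Substitution in Eqs. (7)–(17) gives the following values, with the first row in GeV$^2$.

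| $K_0$ | $\Delta$ | $X$ | $w$ | $d$ |
|---|---|---|---|---|
| $7.496\times10^5$ | $-9.445\times10^4$ | $1.2725\times10^5$ | $-8.56\times10^3$ | $6.44\times10^3$ |

| $\zeta$ | $k$ | $u_A$ | $u_y$ | $C_a/C_Z$ | $C_t/C_Z$ | $\Phi_a$ | $\Phi_Z$ |
|---|---|---|---|---|---|---|---|
| 15.35 | 0.181 | $1.38\times10^{-2}$ | $6.17\times10^{-4}$ | $-0.768$ | 1.092 | 0.436 | 0.213 |

The other charged Higgs bosons lie at 357 and 870 GeV, and $m_{a_2}=181$ GeV.

For $\lambda_t\simeq0.154$, the CP-even matrix in $(h,H,S,x^3)$ has diagonal $(1.67,\,75.1,\,24.5,\,12.7)\times10^4$ GeV$^2$. In the same units $M_{hS}=1.5$ and $M_{HS}=1.0$, and all other entries are below $0.35$ in magnitude. The matrix is positive definite, and its lightest state is at 125 GeV.

The widths are in the ratio $a_1W:ZW:tb=1.207:1:0.200$. Hence

$$\mathrm{Br}(a_1W)=0.50,\qquad\mathrm{Br}(ZW)=0.42,\qquad\mathcal F=0.42 . \tag{26}$$

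Including the $\tau\nu$ mode lowers $\mathcal F$ to 0.41.

Point BP1 of [9] is triplet-like and has almost the same mass. Its two branching fractions are 0.969 and 0.0209. Ref. [9] quotes a pair cross-section of 148 fb for it at 14 TeV. With that value, the mixed signal rises from 6 fb to about 60 fb, before the decays of $a_1$, $Z$ and $W$.

The optimum is broad. Let $z$ be $|\kappa|m_{\tilde T}$ divided by its value in Eq. (25), which is $13.6\,c$ GeV for the masses above. In the limit of Eq. (24),

$$\mathcal F=\mathcal F_*\,\frac{4z^2}{(1+z^2)^2}.$$

This exceeds $\mathcal F_*/2$ for $0.42<z<2.4$.

The same formulae suggest why scans find exclusive decays. The scan of [7] has $v_S\le1$ TeV and couplings of order one. Then $|\Delta|\simeq2|\kappa\lambda_{TS}|v_S^2$ is typically far above $m_W^2$. For $\Delta>0$ this gives $\zeta\ll1$, and $ZW$ dominates. For $\Delta<0$ it gives $\zeta\gg v_S/v$, and $a_1W$ dominates. The balanced region lies at small $\kappa$ and large $v_S$.

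Finally, the two modes measure the singlet vev. Suppose that $v_T$ is small and that $a_2$ and $h_2^\pm$ are triplet-like. Then $m_{a_2}^2=E$ and $m_{h_2^\pm}^2=X+E-m^2$, and Eq. (23) gives the sum rule

$$(m_{a_2}^2-m_{h_1^\pm}^2)\,(m_{h_2^\pm}^2-m_{a_2}^2)=m_W^4\cos^22\beta . \tag{27}$$

As a rough check, the masses listed for BP1 in [9], where the neutral ones include loop corrections, give $4.0\times10^7$ GeV$^4$ on the left. This is to be compared with $m_W^4=4.2\times10^7$ GeV$^4$.

In the $R$-axion scenario with $|k|\ll\zeta$, $v_S\gg v$ and a heavy second doublet, Eqs. (14)–(16) then give

$$\frac{v_S}{v}\simeq\frac{m_{h_2^\pm}^2-m_{a_2}^2}{m_W^2|\cos2\beta|}\;\frac{m_{a_2}^2}{m_{a_2}^2-m_{a_1}^2}\,\sqrt{\frac{\Phi_a\,\mathrm{Br}(ZW)}{\Phi_Z\,\mathrm{Br}(a_1W)}} . \tag{28}$$

For our point this returns $v_S$ to about 1%.

## 4. NMSSM and TESSM

In the NMSSM there is no triplet vev, so $C_Z=0$ and $\mathcal F=0$ at tree level.

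For the TESSM, numerical studies find that $h_1^\pm\to a_1W^\pm$ is closed [5, 9]. We can replace this observation by an inequality. Take general mass terms $\mu\,\hat H_d\cdot\hat H_u+\mu_T\mathrm{Tr}\,\hat T^2$ and general real soft terms. The potential is Eq. (5) without $|F_S|^2$ and with free bilinear coefficients. Now $p=\lambda_T\mu$ and $q_\pm=2\lambda_T\mu_T\pm A_T$.

In this model $M_0$ is the whole CP-odd matrix, and

$$M_{Ay}=-\tfrac12q_-v,\qquad E=M_{yy}+g_L^2v_T^2,\qquad K=M_{AA}+\tfrac14(g_L^2+\lambda_T^2)v^2+v_T(2p-q_+s).$$

Using $(0,u_A,-u_y)$ as a trial vector in Eq. (8) gives

$$
\begin{aligned}
m^2\le m_{a_1}^2&+g_L^2\left(\tfrac14v^2u_A^2+svv_Tu_Au_y+v_T^2u_y^2\right)\\
&+\lambda_T^2\left(\tfrac14v^2u_A^2-svv_Tu_Au_y\right)+v_T(2p-q_+s)\,u_A^2 .
\end{aligned}
$$

Each of the first two brackets is at most $(\frac12v|u_A|+v_T|u_y|)^2\le v_0^2/4$. Therefore

$$m_{h_1^\pm}^2\le m_{a_1}^2+m_W^2+\tfrac14\lambda_T^2v_0^2+v_T\,|2p-q_+s| . \tag{29}$$

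For $\lambda_T,A_T\to0$, the on-shell decay to $a_1W^\pm$ is thus impossible. Even for $|\lambda_T|\le1$, the masses of our point would require $|2p-q_+s|>3$ TeV at $v_T=3$ GeV.

## 5. Discussion and conclusions

The $ZW^\pm$ and $a_1W^\pm$ decays of a light triplet-like charged Higgs boson need not exclude each other. The $D$-term mixes the two charged triplet states, and a small $\xi$ admixture can balance the $R$-axion amplitude.

In the $R$-axion scenario, under Eq. (19), the only obstacle is a top coupling that cannot be smaller than the $ZW$ coupling. This gives the optimal bound of Eq. (2). An explicit point comes within 3% of that bound and raises the mixed signal tenfold over the best published benchmark. With $A_T\ne0$ the optimum is $1/2$, which no choice of parameters can exceed.

These are tree-level results for local minima, with two-body widths. Off-shell decays, the $b$ mass and loop corrections will shift the numbers, most visibly near the thresholds. Gaugino loops also generate the trilinear terms, whose effect can be followed with Eqs. (8)–(15).

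We have not performed a collider simulation or recast LHC searches. A real triplet near 150 GeV is still compatible with multilepton data [15], but that analysis does not cover the $a_1W^\pm$ mode. Our explicit point has a triplet chargino near 190 GeV, whose limits depend on the gaugino spectrum. The optimal family of section 3.3 allows this chargino to be arbitrarily heavy. A dedicated search in the region of Eq. (25) is the natural next step, and a signal there would determine the singlet vev through Eq. (28).

## References

[1] ATLAS Collaboration, Phys. Lett. B716 (2012) 1; CMS Collaboration, Phys. Lett. B716 (2012) 30.

[2] U. Ellwanger, C. Hugonie and A. M. Teixeira, arXiv:0910.1785.

[3] J. R. Espinosa and M. Quirós, Nucl. Phys. B384 (1992) 113.

[4] P. Bandyopadhyay, K. Huitu and S. Niyogi, arXiv:1512.09241.

[5] P. Bandyopadhyay, K. Huitu and A. Sabancı Keçeli, arXiv:1412.7359.

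[6] P. Bandyopadhyay, C. Corianò and A. Costantini, arXiv:1506.03634.

[7] P. Bandyopadhyay, C. Corianò and A. Costantini, arXiv:1512.08651.

[8] P. Bandyopadhyay, *Charged Higgs bosons in the extended supersymmetric scenario at the LHC*, arXiv:1702.04975.

[9] P. Bandyopadhyay and A. Costantini, *Distinguishing charged Higgs bosons from different representations at the LHC*, arXiv:1710.03110; see Tables 2, 5 and 6 and Figure 1.

[10] B. A. Dobrescu and K. T. Matchev, hep-ph/0008192; K. Agashe, A. Azatov, A. Katz and D. Kim, arXiv:1109.2842.

[11] P. Bandyopadhyay and A. Costantini, arXiv:2010.02597.

[12] S. Ashanujjaman et al., *Anatomy of the real Higgs triplet model*, arXiv:2411.18618.

[13] J. F. Gunion, H. E. Haber and J. Wudka, Phys. Rev. D43 (1991) 904; B. Grinstein et al., arXiv:1401.0070.

[14] M. Carena, H. E. Haber, I. Low, N. R. Shah and C. E. M. Wagner, arXiv:1510.09137.

[15] S. P. Maharathy et al., arXiv:2605.01488.
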